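\documentclass[leqno]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}

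\begin{document}
\title{Boundedness results for equisingular families of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any smooth quasi-projective base, we prove that topologically locally trivial polarized families of klt pairs with semi-ample log canonical divisor and fixed numerical invariants are bounded. For Whitney equisingular families of varieties with good minimal models we prove birational boundedness, with no restriction on the singularities. Neither result has a hypothesis on the variation. This extends the theorems of Ascher and Taji on smooth families of maximal variation.
\end{abstract}
\maketitle

\section{Introduction and main results}

By theorems of Parshin \cite{Par68} and Arakelov \cite{Ara71}, a fixed curve carries only finitely many non-isotrivial smooth families of curves of a given genus $g\ge2$. In higher dimensions families can deform, and finiteness has to be replaced by boundedness. For canonically polarized manifolds, boundedness is due to Bedulev--Viehweg \cite{BV00} and Kov\'acs--Lieblich \cite{KL10}. Ascher and Taji \cite[Thms.~1.1, 1.3]{AT24} proved it for maximally varying families of polarized manifolds with semi-ample canonical bundle, and raised the problem of a formulation for singular fibers. A restriction on the singularities of individual fibers is not enough, since ordinary double points already destroy boundedness (\S\ref{ss:sharp}). We show that a topological condition on the family suffices.

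\begin{theorem}\label{thm:main}
Let $V$ be a smooth quasi-projective complex variety, and fix $n,N,v\in\mathbb N$. Consider the topologically equisingular families $f:(X,\Delta)\to V$ of $n$-dimensional klt pairs, with an $f$-ample line bundle $L$, such that
\begin{enumerate}
\item $N\Delta$ is integral and $N(K_{X/V}+\Delta)$ is Cartier, and
\item on each fiber, $K_{X/V}+\Delta$ is semi-ample and $(K_{X/V}+\Delta+L)^n\le v$.
\end{enumerate}
The set of these families is bounded.
\end{theorem}

Families of pairs are always projective and locally stable; see Section~\ref{sec:prelim}. The other terms have the following meaning.

\begin{definition}\label{def:main}
(1) A family $(X,\Delta)\to V$ is \emph{topologically equisingular} if every point of $X$ has a Euclidean neighborhood on which $(X,\Supp\Delta)$ is homeomorphic over $V$ to the product of a pair of topological spaces with an open subset of $V$.

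(2) A morphism $X\to V$ is \emph{Whitney equisingular} if $X$ has an algebraic Whitney stratification all of whose strata are smooth over $V$.

(3) A set of polarized families over $V$ is \emph{bounded} if there are a scheme $W$ of finite type, a family $(\mathcal Y,\mathcal D)\to W\times V$ and a relatively ample $\Q$-line bundle $\mathcal L$ with the following property. Each member $(X,\Delta,L)$ is $V$-isomorphic to $(\mathcal Y,\mathcal D)_{\{w\}\times V}$ for some $w\in W(\C)$, in such a way that $L$ and $\mathcal L$ are numerically equivalent on the fibers.

(4) A set of morphisms $X\to V$ is \emph{birationally bounded} if there is a finite type morphism $\mathcal Y\to W\times V$, with $W$ of finite type, such that each $X$ is birational over $V$ to some $\mathcal Y_{\{w\}\times V}$.
\end{definition}

Smooth families, log smooth families and locally trivial families are topologically equisingular. So are Whitney equisingular ones, by Thom's isotopy lemma. Under the Whitney condition we can allow arbitrary singularities, at the price of working birationally.

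\begin{theorem}\label{thm:bir}
Let $V$ be a smooth quasi-projective variety, and fix $n,d\in\mathbb N$. Consider the flat, projective, Whitney equisingular morphisms $X\to V$ whose fibers are $n$-dimensional varieties of degree at most $d$ with respect to some relatively very ample line bundle. Those whose general fiber is birational to a good minimal model form a birationally bounded set.
\end{theorem}

Here the fibers need not be normal. For smooth families of maximal variation this is \cite[Thm.~1.5]{AT24}. We do not know whether topological equisingularity suffices in Theorem~\ref{thm:bir}.

\subsection{Background and outline of the proof}

\subsubsection{Earlier work on singular fibers}
Park \cite{Park22} proved Viehweg's hyperbolicity conjecture for Whitney equisingular families with Gorenstein rational singularities and good minimal models. Shentu \cite{She26a,She26b} proved Arakelov inequalities for families of pairs, and boundedness for admissible families of stable minimal models. There the polarization is a marked divisor, and admissibility asks for a birational model with relative simple normal crossings. We assume neither a marked divisor nor a simultaneous resolution. Zhu \cite{Zhu26} uses \cite{KL10} to bound log Calabi--Yau fibrations, with a bound on the log canonical class of the total space among the hypotheses.

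\subsubsection{Strategy}
As in \cite{KL10,AT24}, we bound moduli maps first and families afterwards. The link between the two is a birational height of a pair over the function field of a curve.

The height is bounded above by an Arakelov inequality (Theorem~\ref{thm:arak}). Following Viehweg--Zuo \cite{VZ01,VZ06}, we regard a root of a pluricanonical form as a section of a Hodge bundle. Following Popa--Schnell \cite{PS17} and Park, we control the poles of the Higgs field by a characteristic variety. We use the support of the single section defined by this root. The support can be computed locally on $X$, and it does not grow when the form is multiplied by a bounded algebraic function. It can therefore be estimated from the local topology, or from the Whitney conditions.

Next we show that the height dominates the variation of a family of klt pairs (Theorem~\ref{thm:height}). This is a version for pairs of Kawamata's theorem \cite{Kaw85}, and it rests on Ambro's work \cite{Amb05}. Finally, we change the polarization so that it contributes no variation of its own. The change is a Galois average, as in \cite{Taj20} and \cite[Appendix]{AT24}. We keep it proportional to the given numerical class, so that it remains ample over all of $V$.

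\subsubsection{A further application}
When the log canonical divisor is ample, the klt assumption is not needed.

\begin{theorem}\label{thm:ksba}
Over a smooth quasi-projective variety, the topologically equisingular families of stable (slc) pairs of dimension $n$ and volume $v$, with $N\Delta$ integral, form a bounded set.
\end{theorem}

\subsubsection{Necessity of the hypotheses}\label{ss:sharp}
In each example below the base is a projective curve. The displayed intersection number would take finitely many values on a bounded set.

\emph{Equisingularity.} Pull back a Lefschetz pencil of quintic surfaces by a map $\bP^1\to\bP^1$ of degree $k$. The fibers are canonical models and $K_{X/\bP^1}^3=16k$.

\emph{The klt condition.} The Hirzebruch surface $\mathbb F_k\to\bP^1$ with two disjoint sections is a log smooth family of lc Calabi--Yau pairs. The sections have self-intersection $\pm k$.

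\emph{Minimality.} Let $S$ be a smooth quintic surface containing a line. Blow up $S\times\bP^1$ along the graph of a degree $k$ map onto the line. These smooth families have uniformly polarized fibers, and $K_{X/\bP^1}^3=-2k$. So Theorem~\ref{thm:bir} can only hold birationally.

\emph{Numerical equivalence.} Let $X'\to C$ be a Kodaira fibration with base of genus $g$ and fibers of genus $g'$. Put $X=X'\times C\to C$. Let $D$ be the pullback from $C\times C$ of the diagonal minus a constant section, and put $L_k=K_{X/C}+kD$. Then $(L_k-K_{X/C})^2\cdot K_{X/C}=-2g(2g'-2)k^2$, and twisting $L_k$ from the base does not change this number. So even for smooth families of maximal variation, the line bundles themselves are not bounded. Accordingly, we read the theorems of \cite{AT24} in the sense of Definition~1.2 there.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} introduces the moduli stacks and the height. Section~\ref{sec:arak} proves the Arakelov inequality. Section~\ref{sec:var} compares height and variation, and constructs the new polarization. Section~\ref{sec:bound} contains the proofs of the three theorems.

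\section{Moduli stacks, weights and heights}\label{sec:prelim}

We follow \cite{KM98,Kol23}. A \emph{family of pairs} $(X,\Delta)\to T$ is a projective locally stable morphism with connected fibers. That is, it is flat, $\Delta$ is an effective relative Mumford $\Q$-divisor, $K_{X/T}+\Delta$ is $\Q$-Cartier, and the fibers are slc. Over a discrete valuation ring, local stability means that $(X,\Delta+X_0)$ is slc. A \emph{good minimal pair} is a projective klt pair with $K_X+\Delta$ semi-ample. Log discrepancies are denoted by $A_{X,\Delta}$. The letter $m$ denotes a sufficiently divisible positive integer.

\subsection{Moduli of stable pairs and of polarized pairs}
This subsection is valid over any algebraically closed field of characteristic zero.

\begin{fact}\label{fact:ksba}
Stable pairs of dimension $n$ and volume $v$, with $N\Delta$ integral, form a proper Deligne--Mumford stack with a projective coarse space \cite[Ch.~8]{Kol23}, \cite{KP17}. By \cite{PX17}, the coarse space has an ample $\Q$-divisor $\lambda$ whose degree on a stable family $h:(Y,\Gamma)\to C$ over a smooth projective curve is
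\[\deg_C\lambda=(K_{Y/C}+\Gamma)^{n+1}/\big((n+1)v\big).\]
By Riemann--Roch, $h_*\cO(m(K_{Y/C}+\Gamma))$ has slope $m\deg_C\lambda+o(m)$. It therefore contains a line bundle of degree $m\deg_C\lambda+o(m)$.
\end{fact}

We call a klt pair $(X,\Delta)$ \emph{well polarized} by $L$ if $L$ is very ample and $L-(K_X+\Delta)$ is ample. By Kawamata--Viehweg vanishing and Castelnuovo--Mumford regularity,
\begin{equation}\label{eq:well}
\text{it is then well polarized by every }L'\equiv eL\text{ with }e\ge\dim X+2.
\end{equation}
The following construction is standard; compare \cite{Jia26}.

\begin{lemma}\label{lem:stack}
Fix $n,N,d$. There is a separated Deligne--Mumford stack $\cM$ of finite type, parametrizing polarized klt pairs, that contains all well polarized good minimal pairs of dimension $n$ with $N\Delta$ integral and $L^n\le d$. A family of such pairs over a reduced base defines a morphism to $\cM$.
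\end{lemma}

\begin{proof}
We have $h^0(L)=\chi(L)\le n+d$. Adjunction to a general curve section gives $\Delta\cdot L^{n-1}\le nd+2$. By \cite[\S\S4.6, 4.8]{Kol23}, locally stable families of pairs in $\bP^r$ with these bounds are represented, over reduced bases, by a reduced scheme of finite type. Restrict to the open set where the fibers are klt, are embedded by a complete linear system, and satisfy $H^{>0}(\cO(1))=0$.

By openness of the klt condition and Noetherianity, there is one $\epsilon\in\Q_{>0}$ such that $(X,\Delta+\epsilon D)$ is klt for every fiber and every hyperplane section $D$. Let $H_r$ be the open set where $K_X+\Delta+\epsilon L$ is ample. Put $\cM=\coprod_{r<n+d}[H_r/\mathrm{PGL}_{r+1}]$.

Take two families in $H_r$ over a discrete valuation ring, and a polarized isomorphism of their generic fibers. A hyperplane section of the generic fiber extends to hyperplane sections $D_i$ of both. The families $(X_i,\Delta_i+\epsilon D_i)$ are stable, so the isomorphism extends, and it carries $D_1$ to $D_2$. Thus the diagonal of $\cM$ is proper. It is also affine, hence finite.
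\end{proof}

Let $(X,\Delta)$ be a good minimal pair and $A=\Aut^0(X,\Delta)$. The connected group $A$ acts trivially on the abelian variety $\Pic^0(X)$. Hence
\begin{equation}\label{eq:phi}
\phi_L:A\to\Pic^0(X),\qquad a\mapsto a^*L-L,
\end{equation}
is a homomorphism. It is additive in $L$ and depends only on the algebraic equivalence class of $L$. For ample $L$ its kernel is finite by Lemma~\ref{lem:stack}, so $A$ is an abelian variety.

\begin{lemma}\label{lem:product}
Let $(X,\Delta)\to\Theta$ be a family of pairs over a smooth curve, with $K_{X/\Theta}+\Delta$ relatively nef. Let $(X_0,\Delta_0)$ be a projective klt pair. Any isomorphism of the generic fibers of $(X,\Delta)$ and $(X_0,\Delta_0)\times\Theta$ extends over $\Theta$.
\end{lemma}

\begin{proof}
Work near a point of $\Theta$. Let $D$ be a general relatively very ample divisor on $X$, so that $(X,\Delta+\epsilon D)$ is stable for small $\epsilon$. The components of $\Pic(X_0)$ are proper, so the generic fiber of $D$ extends to a relatively ample relative Cartier divisor $D'$ on the product. As $(X_0,\Delta_0)$ is klt, adding $\epsilon D'$ makes the product stable for small $\epsilon$. Now apply the separatedness of stable families.
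\end{proof}

\begin{lemma}\label{lem:count}
Up to isomorphism, only countably many projective klt pairs are crepant birational to a given projective klt pair $(X,\Delta)$.
\end{lemma}

\begin{proof}
Choose a resolution $W\to X$ extracting the finitely many exceptional divisors with $A_{X,\Delta}\le1$ \cite[Prop.~2.36]{KM98}. Every crepant model $(X',\Delta')$ with $\Delta'\ge0$ is then the target of a birational contraction $\varphi:W\dashrightarrow X'$, and $\varphi$ determines $\Delta'$. It suffices to show that $\varphi$ is determined by the numerical class of $\varphi^*H'$, for $H'$ ample.

Suppose $\varphi_1^*H_1\equiv\varphi_2^*H_2$. On a common resolution with maps $q_i$ to the two models, we have $q_1^*H_1+E_1\equiv q_2^*H_2+E_2$. Here the $E_i$ are exceptional over $W$, hence over both models. The negativity lemma, applied to $q_1$ and to $q_2$, gives $E_1=E_2$. So $q_1$ and $q_2$ contract the same curves.
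\end{proof}

\subsection{Weights and heights}
For a rational $m$-canonical form $\eta$ on a variety and a divisor $E$ over that variety, put $a_E(\eta)=1+\frac1m\ord_E\eta$. Under a finite extension of the function field, this number is multiplied by the ramification index. If $s$ denotes $\eta$ viewed as a rational section of the line bundle $\cO(m(K_X+\Delta))$, then
\begin{equation}\label{eq:disc}
a_E(\eta)=A_{X,\Delta}(E)+\tfrac1m\ord_Es .
\end{equation}

Let $T$ be a smooth variety and $(X,\Delta)$ a projective slc pair over $\C(T)$. Let $0\ne\sigma\in H^0(X,m(K_X+\Delta))$. For a prime divisor $R\subset T$, choose a local equation $t$ and a local generator $\nu$ of $\omega_T(R)$. The \emph{weight} of $\sigma$ at $R$ is
\[w_R(\sigma)=\inf_E\ a_E(\sigma\wedge\nu^m)/\ord_Et .\]
Here $E$ runs over the divisorial valuations lying over $R$, on those components of $X$ where $\sigma\neq0$. Up to normalization, this is the minimal weight of Kontsevich--Soibelman and Musta\c{t}\u{a}--Nicaise \cite{MN15}.

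The infimum is attained on a log resolution, so it is rational. It depends only on the rational form $\sigma$, and is unchanged by generically finite covers of $X$. Under a finite extension of $\C(T)$ it is multiplied by the ramification index.

\begin{lemma}\label{lem:weight}
Suppose that $(X,\Delta)$ extends to a family of pairs over the generic point of $R$. Then $m\,w_R(\sigma)$ is the largest $j$ such that $t^{-j}\sigma$ extends to a section of $\cO(m(K_{X/T}+\Delta))$ there. The infimum is attained at a component of the closed fiber. If that fiber is klt, it is attained nowhere else.
\end{lemma}

\begin{proof}
We may assume $j=0$. Apply \eqref{eq:disc} to the normalization of the slc pair $(X,\Delta+X_R)$. All the $a_E$ are non-negative, and $a_E=0$ for a component of $X_R$ on which $\sigma$ does not vanish. If the fiber is klt, then $(X,\Delta+X_R)$ is plt by inversion of adjunction.
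\end{proof}

\begin{definition}
Let $C$ be a smooth projective curve and $(X,\Delta)$ a projective slc pair over $\C(C)$. Its \emph{height} is
\[\hgt(X,\Delta)=\sup\ \frac1{\deg(C'/C)}\sum_{c'\in C'}w_{c'}(\sigma).\]
The supremum is over all finite covers $C'\to C$ by smooth curves, all $m$, and all nonzero sections $\sigma$ of $m(K_X+\Delta)$ defined over $\C(C')$.
\end{definition}

\section{An Arakelov inequality for equisingular models}\label{sec:arak}

\begin{definition}\label{def:model}
Let $V$ be smooth and let $(X,\Delta)$ be a projective slc pair over $\C(V)$. An \emph{equisingular model} over $V$ is a morphism $\cX\to V$ of one of two kinds.
\begin{itemize}
\item[(T)] It underlies a topologically equisingular family of pairs with generic fiber $(X,\Delta)$.
\item[(W)] It is flat, projective and Whitney equisingular, with integral fibers and with generic fiber birational to $X$. In this case we require that $\Delta=0$ and that $X$ has canonical singularities.
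\end{itemize}
\end{definition}

Both kinds restrict to equisingular models over a general complete intersection curve in $V$.

\begin{theorem}\label{thm:arak}
Let $C$ be a smooth projective curve of genus $g$, and let $S\subset C$ be finite. Let $(X,\Delta)$ be an $n$-dimensional pair over $\C(C)$ with an equisingular model $\cX\to C\setminus S$.
\begin{enumerate}
\item We have $\hgt(X,\Delta)\le\frac n2\max(0,2g-2+\#S)$.
\item Let $\sigma$ be defined over a cover $C'$, and let $c'\in C'$ not lie over $S$. Then $w_{c'}(\sigma)$ is attained at a component of the fiber $\cX_{c'}$ of $\cX\times_CC'$.
\end{enumerate}
\end{theorem}

\subsection{The microsupport of a logarithmic form}
We use the following properties of a mixed Hodge module $M$ along a smooth divisor $\{t=0\}$, whose complement has inclusion $j$; see \cite[\S\S3.2, 3.4]{Sai88}, \cite[\S2]{Sai90}. We index the $V$-filtration so that $t\partial_t-\alpha$ is nilpotent on $\gr_V^\alpha$ of the left module.
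\begin{itemize}
\item[(V1)] The map $t:F_pV^\alpha\to F_pV^{\alpha+1}$ is bijective for $\alpha>-1$. If $M=j_*j^*M$, it is also bijective for $\alpha=-1$.
\item[(V2)] The map $\partial_t:F_p\gr_V^\alpha\to F_{p+1}\gr_V^{\alpha-1}$ is bijective for $\alpha<0$.
\item[(V3)] The filtration $F$ on $\gr_V^0M$ is good over $\mathcal D_{\{t=0\}}$. The sum $\bigoplus_{-1\le\alpha<0}\gr_V^\alpha M$ corresponds to the vanishing cycles of the underlying perverse sheaf.
\end{itemize}

\begin{setup}\label{set:micro}
Let $\beta:Y\to P$ be a quasi-finite morphism, with $P$ smooth and $Y$ smooth of dimension $d$. Extend it to a projective morphism $\bar\beta:\bar Y\to P$, with $\bar Y$ smooth and $\partial Y=\bar Y\setminus Y$ a simple normal crossing divisor. A \emph{logarithmic form} is a section $\eta$ of $\omega_{\bar Y}(\partial Y)$.

Put $M(Y)=\mathcal H^0\beta_*\Q^H_Y[d]$, viewed as a right $\mathcal D_P$-module whose Hodge filtration starts with $F_0$. The logarithmic de Rham resolution \cite[\S3]{MP19} and strictness of projective direct images \cite[Thm.~2.14]{Sai90} give
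\begin{equation}\label{eq:gr}
\gr^F\mathcal H^i\beta_*\Q^H_Y[d]=R^i\bar\beta_*\mathcal C_P,\qquad
\mathcal C_P=\Omega^{d+\bullet}_{\bar Y}(\log\partial Y)\otimes\bar\beta^*\Sym T_P .
\end{equation}
The differential of $\mathcal C_P$ is $\cO_{\bar Y}$-linear. This formula does not require quasi-finiteness. For quasi-finite $\beta$, the functor $\beta_*$ is left t-exact, so both sides vanish for $i<0$.

We have $F_0M(Y)=\bar\beta_*\omega_{\bar Y}(\partial Y)$. The \emph{microsupport} $\MS(\eta)\subset T^*P$ is the support of the submodule $\Sym T_P\cdot\eta$ of $\gr^FM(Y)$. It lies in the characteristic variety of $M(Y)$, and its formation is local on $P$.
\end{setup}

\begin{lemma}\label{lem:ss}
\begin{enumerate}
\item $\MS(\eta)$ is unchanged by pullback along a dominant quasi-finite morphism $Y'\to Y$ of smooth varieties.
\item If a function $\xi$ on $Y$ is integral over $\cO_P$, then $\MS(\xi\eta)\subset\MS(\eta)$.
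\item Let $p:P=\bP^r\times B\to B$, where $B$ is a curve with an \'etale coordinate $t$. Suppose that $\MS(\eta)$ contains no nonzero multiple of $dt$. Then a power of $\partial_t$ kills the class of $\eta$ in $\gr^F\mathcal H^0(p\beta)_*\Q_Y^H[d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By adjunction, $M(Y)$ has no nonzero subobject supported in dimension less than $d$. The natural morphism $M(Y)\to M(Y')$ is injective at the generic point of $\beta(Y)$, so it is injective. It is the pullback of forms on $F_0$. By strictness it is injective on $\gr^F$.

(2) The function $\xi$ is regular on $\bar Y$. By \eqref{eq:gr} it acts $\Sym T_P$-linearly on $\gr^FM(Y)$.

(3) Put $G=\Sym T_P\cdot\eta$. Since $R\bar\beta_*\mathcal C_P$ has no negative cohomology, the morphism $\Sym T_P\to R\bar\beta_*\mathcal C_P$ defined by $\eta$ factors through $G$. Also $\mathcal C_B=\mathcal C_P\otimes_{\Sym T_P}p^*\Sym T_B$. So the class of $\eta$ in $R^0(p\bar\beta)_*\mathcal C_B$ comes from
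\[R^0p_*\big(G\otimes^{\mathbf L}_{\Sym T_P}p^*\Sym T_B\big).\]
The complex in parentheses is bounded. Its cohomology sheaves are coherent and supported on $\MS(\eta)\cap p^*T^*B$, which lies in the zero section. Hence $\partial_t$ acts nilpotently on its hypercohomology.
\end{proof}

\subsection{Microsupport and equisingularity}
The relation between vanishing cycles, characteristic varieties and stratifications used here is classical; see for instance \cite{BMM94}.

\begin{proposition}\label{prop:T}
Let $(\cX,\Delta)\to B$ be a topologically equisingular family of pairs, embedded in $P=\bP^r\times B$, with $B$ and $t$ as above. Let $\beta:Y\to\cX$ be quasi-finite, with $\dim Y=\dim\cX=d$, and let $\eta$ be a logarithmic form. Assume that $\eta^m/\tau$ is integral over $\cO_\cX$ for every local generator $\tau$ of $\cO(m(K_\cX+\Delta))$. Then $\MS(\eta)$ contains no nonzero multiple of $dt$.
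\end{proposition}

\begin{proof}
Shrink $P$ so that $\tau$ is a global generator. After translating $t$, we may work along $t=0$. Put $U'=\cX_{\rm reg}\setminus\Supp\Delta$, and let $Y_0\to U'$ be the $\mu_m$-torsor of $m$-th roots of $\tau$. The tautological root $\omega$ is a logarithmic form on $Y_0$, because $(\cX,\Delta)$ is slc. On a common cover, $\eta/\omega$ is integral over $\cO_P$. By Lemma~\ref{lem:ss}, $\MS(\eta)$ lies in the characteristic variety of $M=M(Y_0)$.

\emph{The vanishing cycles of $M$ are zero.} Let $U$ be the set of points of $\cX\setminus\Supp\Delta$ at which $\cX$ is a topological manifold. It is open and a union of Whitney strata, so it is Zariski open. It contains $U'$. It contains no double normal crossing point, so $\Sigma=U\setminus U'$ has codimension at least $2$. By duality, $H^2_\Sigma(U,\mu_m)=H^{\rm BM}_{2d-2}(\Sigma,\mu_m)=0$. Hence the torsor extends topologically to $U$. Let $\mathbb V$ be the associated $\Q$-local system of rank $m$ on $U$.

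Write $i:\Sigma\to U$, $j:U\to P$ and $j':U'\to P$ for the inclusions. As $U$ is a manifold, $i^!\mathbb V[d]$ is locally a sum of copies of the dualizing complex of $\Sigma$ shifted by $[-d]$. So it lies in perverse degrees $\ge2$. It follows that the perverse sheaf underlying $M$ is
\[{}^pH^0(Rj'_*\mathbb V|_{U'}[d])={}^pH^0(Rj_*\mathbb V[d]).\]

Take a local trivialization $W_0\times\mathbb D$ of the family, with $\mathbb D$ a disc. The set $U$ is defined topologically, so it is preserved by all homeomorphisms of the factor $\mathbb D$. It therefore has the form $U_0\times\mathbb D$. Thus $\mathbb V$ is pulled back from $U_0$, and $Rj_*\mathbb V$ is pulled back from $W_0$. The latter has no vanishing cycles. As the shifted vanishing cycle functor is t-exact, $M$ has none either.

\emph{Conclusion.} By (V1)--(V3), we have $\gr_V^\alpha M=0$ unless $\alpha$ is a non-negative integer. So $M=V^0M$, $V^{>0}M=tM$ and $F_pM\cap tM=tF_pM$. Consequently
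\[\gr^FM/t\gr^FM=\gr^F\gr_V^0M,\]
which is coherent over $\Sym T_{\{t=0\}}$. Along $t=0$ the characteristic variety is thus finite over $T^*\{t=0\}$. Being conic, it does not contain $dt$.
\end{proof}

\begin{proposition}\label{prop:W}
Let $\cX\subset P$ be a closed subvariety of dimension $d$ with a Whitney stratification. Let $\Lambda$ be the union of the conormal bundles of the strata. In Set-up~\ref{set:micro}, suppose that $\beta$ maps into the open stratum $\cX^\circ$. Suppose also that, locally on $\cX^\circ$, the logarithmic form $\eta$ is a generator of $\omega_{\cX^\circ}$ times a function integral over $\cO_{\cX^\circ}$. Then $\MS(\eta)\subset\Lambda$.
\end{proposition}

\begin{proof}
Over $\cX^\circ$ this follows from Lemma~\ref{lem:ss}. We argue by descending induction on the dimension of a stratum $\Sigma$. Shrink $P$ around a point $z\in\Sigma$ so that $\Sigma$ is closed and the assertion holds on $P\setminus\Sigma$. Choose \'etale coordinates $(x,y)$ with $\Sigma=\{x=0\}$. Let $\zeta=(\zeta_b)$ be all the cotangent coordinates, and let $\upsilon$ be the symbol of one of the $\partial_{y_j}$. We must show that $\upsilon$ vanishes on $\MS(\eta)|_\Sigma$.

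A complex Whitney stratification satisfies Verdier's condition (w) \cite[Ch.~V, Thm.~1.2]{Tei82}. This gives $|\upsilon|\le{\rm const}\cdot|x|\,|\zeta|$ on the closed cone $\Lambda$ near $z$. So on $\Lambda$ the function $\upsilon$ is integral over the ideal $J=(x_a\zeta_b)$. Taking the homogeneous part of an equation of integral dependence, and shrinking $P$, we obtain a polynomial
\[q=\upsilon^k+c_1\upsilon^{k-1}+\dots+c_k,\qquad c_i\in J^i\text{ homogeneous of degree $i$ in }\zeta,\]
that vanishes on $\Lambda$. Replacing $q$ by a power, we may assume that it kills $\eta$ in $\gr^FM(Y)$ over $P\setminus\Sigma$. Lift $q$ to a polynomial $\hat q$ of degree $k$ in vector fields tangent to $\Sigma$.

Let $\pi:\tilde P\to P$ be the blow-up of $\Sigma$. The map $\beta$ lifts to $\tilde P$ and misses the exceptional divisor. The corresponding module $\tilde M$ thus satisfies $\tilde M=j_*j^*\tilde M$ along that divisor. By (V2) and $F_{-1}=0$, we have $\eta\in F_0\tilde M\subset V^{-1}\tilde M$. Vector fields tangent to $\Sigma$ lift to vector fields tangent to the exceptional divisor, and these preserve $V^{-1}$. Therefore
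\[\eta\cdot\hat q\in V^{-1}\tilde M\cap j_*j^*F_{k-1}\tilde M=F_{k-1}V^{-1}\tilde M,\]
where the equality follows from (V1).

The natural map $\pi_*\tilde M\to\mathcal H^0\pi_+\tilde M\to M(Y)$ is filtered and sends $\eta$ to $\eta$. It commutes with the vector fields that lift. So $\eta\cdot\hat q\in F_{k-1}M(Y)$, which means that $q$ kills $\eta$ on all of $P$. Over $\Sigma$ we have $q=\upsilon^k$, and the assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arak}}
Let $\sigma$ be defined over $\pi:C'\to C$. We may enlarge $C'$ freely, so assume that $A=\sum w_{c'}(\sigma)\,c'$ is an integral divisor.

Choose a component of the geometric generic fiber of $\cX$ on which $\sigma\ne0$. Take a smooth projective generically finite cover of it on which $\sigma=u^m$ for a rational $n$-form $u$. The poles of $u$ are simple, because $(X,\Delta)$ is slc. Choose a simple normal crossing divisor containing them, whose complement maps quasi-finitely to $\cX$, and into the open stratum in case (W). By semistable reduction we may assume that this pair extends to a semistable family $h:(Z,D)\to C'$.

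The groups $H^n(Z_b\setminus D_b)$ form an admissible variation of mixed Hodge structure on an open subset of $C'$, with unipotent local monodromy \cite{SZ85}. Let $\bar{\mathcal H}$ be its canonical extension. Put $\cE^k=\gr_F^{n-k}\bar{\mathcal H}$, and let $\theta$ be the logarithmic Higgs field. Then $\cE^0=h_*\omega_{Z/C'}(D)$, so $u$ defines an inclusion $\cO(A)\to\cE^0$. Every $\theta$-invariant subbundle of $\bigoplus\cE^k$ has degree $\le0$. Indeed, this holds on each graded piece of the weight filtration by \cite{Sim90}.

The next claim will be applied after multiplying $u$ by a rational function on $C'$, and $\sigma$ by its $m$-th power.

\begin{claim}\label{claim:reg}
Let $c\in C\setminus S$ have local coordinate $t$. Suppose that for every $c'$ over $c$ we have $w_{c'}(\sigma)\ge-1$, and that $\sigma$ has no pole along the components of $\cX_{c'}$. Then for all $k\ge0$, the section $\theta_{\partial_t}^k(u)$ of $\cE^k$ is regular over $c$.
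\end{claim}

\begin{proof}
Let $B$ be a small affine neighborhood of $c$, and embed $\cX_B$ in $\bP^r\times B$. Let $Y$ be the part of $Z\setminus D$ over $B\setminus\{c\}$. Then $\eta=u\wedge dt$ is a logarithmic form, since the weights are at least $-1$.

In case (T), $\sigma$ is a regular section of the pullback of $\cO(m(K_{\cX/B}+\Delta))$ to the $S_2$ scheme $\cX_B\times_CC'$. This scheme is finite over $\cX_B$, so Proposition~\ref{prop:T} applies. In case (W), $\sigma$ is regular on the generic fiber of $\cX^\circ\times_CC'$, because $X$ is canonical. It is then regular on $\cX_B^\circ\times_CC'$, so Proposition~\ref{prop:W} applies. Moreover $dt\notin\Lambda$, since the strata are smooth over $B$.

In both cases we may use Lemma~\ref{lem:ss}(3). As a left module, the direct image there is $M=\pi_*\bar{\mathcal H}(*c)$, with $V^0M=\pi_*\bar{\mathcal H}$, and $\eta$ corresponds to $u\in F_0M$. So the class of $\partial_t^ku$ in $\gr^F_kM$ is killed by a power of $\partial_t$.

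Represent this class by an element of $F_kV^\alpha$. If $\alpha<0$, then (V2) shows that its image in $\gr^F_k\gr_V^\alpha$ is zero. The class then has a representative in $F_kV^{>\alpha}$. After finitely many steps we reach a representative in $F_kV^0M\subset\pi_*F^{n-k}\bar{\mathcal H}$. This proves the claim.
\end{proof}

To prove (1), put $\mathcal T=\pi^*T_C(-\log S)$. Apply Claim~\ref{claim:reg} to $u$ divided by a local equation of $A$. It shows that the maps
\[\theta^k:\cO(A)\otimes\mathcal T^{\otimes k}\longrightarrow\cE^k\]
are regular over $C\setminus S$. They are regular over $S$ because $\theta$ is logarithmic. Let $l\le n$ be the largest $k$ for which the map is nonzero. The saturation of the sum of the images is $\theta$-invariant. Hence
\[(l+1)\deg A-\tfrac{l(l+1)}2(2g-2+\#S)\deg\pi\le0,\]
which gives (1).

In case (T), statement (2) is Lemma~\ref{lem:weight}. In case (W), suppose that $\frac1m\ord_{\cX_{c'}}\sigma>w_{c'}(\sigma)$. After enlarging $C'$, the difference is at least $1$. Rescale $u$ so that $w_{c'}(\sigma)=-1$ and the weights at the other points over $\pi(c')$ are $0$. Claim~\ref{claim:reg} with $k=0$ shows that $u$ is a regular section of $\cE^0$ at $c'$. Then $w_{c'}(\sigma)\ge0$ by Lemma~\ref{lem:weight} for $(Z,D)$, a contradiction. \qed

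\section{Heights, variation and change of polarization}\label{sec:var}

\begin{setup}\label{set:var}
Let $(X,\Delta)\to T$ be a family of klt pairs over a smooth variety, with $K_{X/T}+\Delta$ relatively semi-ample. For a rational map $x$ from a variety to $T$, we write $(X_x,\Delta_x)$ for the pullback to the function field of that variety.
\end{setup}

\begin{theorem}\label{thm:height}
After shrinking $T$, there are a morphism $\psi:T\to\bP^a$ and a constant $\gamma>0$ with the following properties.
\begin{enumerate}
\item For every rational map $x:C\dashrightarrow T$ from a smooth projective curve, $\deg(\psi x)^*\cO(1)\le\gamma\hgt(X_x,\Delta_x)$.
\item The fibers over an irreducible curve contracted by $\psi$ are all isomorphic as pairs.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: The canonical bundle formula.}
Let $g:X\to Y$ be the contraction over $T$ defined by $K_X+\Delta$. Compactify $X\to Y\to T$ so that $K_X+\Delta$ is still $\Q$-linearly a pullback from $Y$. For this we allow arbitrary coefficients of $\Delta$ over the boundary of $T$.

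By \cite[Thm.~0.2]{Amb04} and \cite[Thm.~3.3]{Amb05}, there is a resolution $Y'\to Y$ with the following properties. The discriminant $B'$ on $Y'$ satisfies
\[A_{Y',B'}(E')=\min_E A_{X,\Delta}(E)/e(E/E')\]
for every divisor $E'$ over $Y$. Here $E$ lies over $E'$, and $e(E/E')$ is the ramification index. The moduli divisor is $\Q$-linearly equivalent to $\rho^*H_Z$, where $\rho:Y'\to Z$ is a contraction to a smooth projective variety and $H_Z$ is nef and big.

Moreover, on a generically finite cover of $Y'$, both the moduli divisor and, generically, the family $g$ are pulled back from a base on which the moduli divisor is nef and big. A big divisor has positive degree on all curves not contained in a certain proper closed subset. So there is a dense open set $Y^\circ\subset Y$ with the following property, valid after any extension of the ground field.
\begin{itemize}
\item[$(*)$] Over a curve in $Y^\circ$ contracted by $\rho$, the family of pairs $g$ becomes generically a product after a finite base change.
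\end{itemize}

We say that we are in \emph{case A} if $\C(Z)\subset\C(T)$, and in \emph{case B} otherwise. In case B, choose generators $\varphi_i$ of $\C(Z)$ none of which lies in $\C(T)$. They are nonconstant on the general fiber of $Y\to T$.

Since $H_Z$ is nef and big, Kodaira's lemma and Bertini's theorem give an effective $G\sim_\Q H_Z$ such that $(Y',B'+\rho^*G)$ is sub-klt over $T$. We can arrange that $\Supp G$ contains an ample divisor and, in case B, the zeros and poles of all $\varphi_i$ and $1-\varphi_i$. Let $\Gamma$ be the pushforward of $B'+\rho^*G$ to $Y$. Then $K_X+\Delta\sim_\Q g^*(K_Y+\Gamma)$. After shrinking $T$, the morphism $(Y,\Gamma)\to T$ is a stable family. Let $\psi$ be its coarse moduli map, paired in case A with the induced map $\rho_T:T\to Z$, and followed by a projective embedding.

Fix an isomorphism realizing the last $\Q$-linear equivalence. It attaches to each rational $m$-canonical form $\eta$ on $Y$ a form $g^*\eta$ on $X$. By \eqref{eq:disc} and the formula for $B'$,
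\begin{equation}\label{eq:cbf}
a_E(g^*\eta)\ge e(E/E')\big(a_{E'}(\eta)+\ord_{E'}\rho^*G\big).
\end{equation}
The difference of the two sides does not depend on $\eta$. The inequality persists after a finite extension of $\C(T)$, since both sides are multiplied by the same ramification index.

\emph{Step 2: Proof of (1).}
Add a general ample divisor to $\Delta$, so that the generic fiber of $X\to T$ becomes stable. By Fact~\ref{fact:ksba}, there is a smooth projective variety $\bar T$, generically finite over $T$, over which this pair and $(Y,\Gamma)$ extend to stable families
\[\bar f:(\bar X,\bar D)\to\bar T,\qquad \bar h:(\bar Y,\bar\Gamma)\to\bar T.\]
In case A, assume that $\rho_T$ is a morphism on $\bar T$ and put $G_T=\rho_T^*G$. In case B put $G_T=0$. Shrink $T$ so that $\bar T$ is finite \'etale over it, the new families agree with the old ones there, and $G_T$ lies over its complement.

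Put $\mathcal F_m=\bar h_*\cO(m(K_{\bar Y/\bar T}+\bar\Gamma))$. For large $m$ it is locally free and commutes with base change. By \eqref{eq:cbf}, we have $w_R(g^*\sigma)\ge w_R(\sigma)+\ord_RG_T$ for every prime divisor $R\subset\bar T$. As $\bar X$ is normal and $\bar f$ is flat, Lemma~\ref{lem:weight} shows that $g^*$ extends to a map
\[\mathcal F_m(mG_T)\longrightarrow\bar f_*\cO(m(K_{\bar X/\bar T}+\bar D)).\]
At each point over $T$ this map is injective, and its image consists of sections of $m(K_X+\Delta)$.

Lift $x$ to a morphism $C'\to\bar T$ and pull the map back to $C'$. Take a line bundle in $\mathcal F_m|_{C'}$ as in Fact~\ref{fact:ksba}. By Lemma~\ref{lem:weight}, it gives a section of $m(K_{X_x}+\Delta_x)$ whose weights add up to at least $\deg_{C'}\lambda+\deg_{C'}G_T+o(1)$. (If $Y=T$, read $\lambda=0$.) Letting $m\to\infty$, we get
\[\deg(C'/C)\hgt(X_x,\Delta_x)\ge\deg_{C'}\lambda+\deg_{C'}G_T.\]
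This gives (1), because $\lambda$ is ample, $G$ dominates a positive multiple of an effective ample divisor, and $C'$ does not map into $G_T$.

\emph{Step 3: Triviality over the generic point of the base of the Iitaka fibration.}
By the definition of the discriminant, $g$ is locally stable over the codimension one points of $Y\setminus\Supp\Gamma$. So it is locally stable outside $\Supp\Gamma$ and a closed set of codimension at least $2$. Shrink $T$ so that this closed set has codimension at least $2$ in every fiber $Y_t$, every $Y_t$ meets $Y^\circ$, and every $X_t\to Y_t$ is a contraction. In case B, also require each $\varphi_i|_{Y_t}$ to be defined and nonconstant.

Let $\Theta$ be the normalization of a curve contracted by $\psi$. We may replace $\Theta$ by finite covers, so assume $(Y,\Gamma)_\Theta=(Y_0,\Gamma_0)\times\Theta$. Then $\rho$ does not depend on the second coordinate. This is clear in case A. In case B, the functions $\varphi_i$ and $1-\varphi_i$ are units on $(Y_0\setminus\Supp\Gamma_0)\times\Theta$. By Rosenlicht's lemma on units of a product,
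\[\varphi_i=b(y)c(t),\qquad 1-\varphi_i=b'(y)c'(t).\]
The functions $1-c(t)b$ are thus all proportional. Since $b$ is nonconstant, $c$ is constant.

Put $k=\C(Y_0)$, and let $\mathcal P\to\Theta_k$ be the family of pairs induced by $g$. It is locally stable over all of $\Theta_k$, because the bad locus does not dominate $Y_0$. We claim that after a finite \'etale cover of $\Theta$ it is a product over $k$.

First work over $\bar k$. By $(*)$ and Lemma~\ref{lem:product}, the family becomes a product, with klt fiber $\mathcal P_0$, over a finite cover of $\Theta_{\bar k}$. The scheme of isomorphisms with $\mathcal P_0$ is therefore an $\Aut(\mathcal P_0)$-torsor with a finite multisection. Its quotient by the abelian variety $A=\Aut^0(\mathcal P_0)$ is \'etale, and it has a finite connected component. Over that component we obtain an $A$-torsor with a finite multisection, of degree $e$ say. This torsor is killed by $e$, so it comes from an $A[e]$-torsor. Hence $\mathcal P_{\bar k}$ becomes a product over a finite \'etale cover. Such a cover is defined over $\C$, so we may assume that $\mathcal P_{\bar k}$ is a product.

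Now fix $t_0\in\Theta(\C)$ and take $\mathcal P_0=\mathcal P_{t_0}$, which is defined over $k$. Let $J$ be the Jacobian of the completion of $\Theta$, and map $\Theta$ to $J$ with $t_0\mapsto0$. The trivializations over $\bar k$ that are the identity at $t_0$ form a torsor under the Galois module $\Hom(J_{\bar k},A_{\bar k})$. Its class in Galois cohomology is killed by some integer $e'$. Replace $\Theta$ by its pullback under $[e']:J\to J$, with base point over $0$. The induced map of Galois modules factors through multiplication by $e'$, so the class becomes zero. This proves the claim.

\emph{Step 4: Proof of (2).}
By Step 3, the pairs $(X_t,\Delta_t)$, for $t\in\Theta$, are all isomorphic over the generic point of $Y_0$. The discriminant $B_t$ of $(X_t,\Delta_t)\to Y_0$ is a $\Q$-divisor supported on $\Gamma_0$, so it takes countably many values.

On a common resolution of $X_t$ and $X_{t'}$, the crepant pullbacks of the two boundaries differ by a divisor that is vertical over $Y_0$ and $\Q$-linearly trivial. Such a divisor is the pullback of a $\Q$-principal divisor on $Y_0$, which must be $B_t-B_{t'}$. So the two pairs are crepant birational whenever $B_t=B_{t'}$.

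By Lemma~\ref{lem:count}, the fibers over $\Theta$ fall into countably many isomorphism classes. One class therefore occurs uncountably often. The corresponding scheme of isomorphisms has countably many components, so one of them dominates $\Theta$. Thus the family is generically a product after a finite base change, and Lemma~\ref{lem:product} gives (2).
\end{proof}

\begin{proposition}[Change of polarization]\label{prop:pol}
Let $L$ be a relatively ample line bundle in Set-up~\ref{set:var}. Let $\Omega$ be an algebraic closure of $\C(T)$, and let $\kappa\subset\Omega$ be the algebraic closure of the function field of $\psi(T)$. Then the generic fiber carries a line bundle $\tilde L$, algebraically equivalent to a positive multiple of $L$, such that $(X,\Delta,\tilde L)_\Omega$ is defined over $\kappa$.
\end{proposition}

\begin{proof}
After shrinking, factor $\psi$ through a morphism $T\to T_0$ with irreducible fibers, where $\C(T_0)\subset\kappa$. By Theorem~\ref{thm:height}(2), the pairs over one such fiber are all isomorphic. Choose a subvariety $T_1\subset T$ that is generically finite and dominant over $T_0$. Over $T\times_{T_0}T_1$, the scheme of isomorphisms between the two pullback families is surjective on $\C$-points, and it has countably many components. So it has a point over each generic point. Hence $(X,\Delta)_\Omega=(X_0,\Delta_0)_\Omega$ for a pair $(X_0,\Delta_0)$ over $\kappa$. Put $A=\Aut^0(X_0,\Delta_0)$.

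Choose $L_0\in\Pic(X_0)$ algebraically equivalent to $L_\Omega$. Let $L_1,\dots,L_e\in\Pic(X_\Omega)$ be its conjugates under $\mathrm{Gal}(\Omega/\C(T))$. They are all algebraically equivalent to $L_\Omega$. The Galois group preserves $\kappa$, so each $(X_\Omega,\Delta_\Omega,L_i)$ is isomorphic to a polarized pair defined over $\kappa$. The scheme of isomorphisms between the underlying pair and $(X_0,\Delta_0)$ is defined over $\kappa$. Each of its components is an $A$-orbit with a $\kappa$-point. Therefore
\[L_i=a_i^*L_i'=L_i'+\phi_L(a_i),\qquad L_i'\in\Pic(X_0),\quad a_i\in A(\Omega).\]
Choose $a\in A(\Omega)$ with $ea=\sum a_i$. By \eqref{eq:phi},
\[\sum L_i=\sum L_i'+e\,\phi_L(a)=a^*\Big(\sum L_i'\Big).\]
So $(X_\Omega,\Delta_\Omega,\sum L_i)$ is defined over $\kappa$. The class $\sum L_i$ is Galois invariant, so a multiple of it descends to $\C(T)$.
\end{proof}

\section{Boundedness for families: proofs of the main theorems}\label{sec:bound}

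Fix a smooth projective compactification $\bar V$ of $V$, with a very ample $\cO(1)$. Let $\cM$ be a separated Deligne--Mumford stack of finite type. We call a set of rational maps $V\dashrightarrow\cM$ \emph{generically bounded} if there are a scheme $W$ of finite type, an open set $\cU\subset W\times V$ and a morphism $\mu:\cU\to\cM$ such that each map in the set is generically isomorphic to some $\mu_w$.

\subsection{From coarse maps to families}
The next two lemmas are variants of the passage from coarse maps to families in \cite{KL10}.

By \cite[Thm.~6.1]{LMB00}, every integral locally closed substack of $\cM$ has a dense open substack $\cG=[T/G]$ of the following form. The variety $T$ is smooth and affine, and the finite group $G$ acts through a quotient $\bar G$ that acts freely. We call such a $\cG$ a \emph{stratum}, and we fix a closed embedding $Q=T/G\subset\mathbb A^b$.

\begin{lemma}\label{lem:lift}
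Fix $\delta\in\mathbb N$. Consider the rational maps $z:V\dashrightarrow\cG$, with coarse map $q=(q_1,\dots,q_b)$, such that
\begin{itemize}
\item[(a)] the polar divisor of each $q_i$ on $\bar V$ has degree at most $\delta$, and
\item[(b)] $z$ extends to the open subset of $V$ on which $q$ is regular.
\end{itemize}
These maps form a generically bounded set.
\end{lemma}

\begin{proof}
An effective divisor of degree at most $b\delta$ is dominated by the divisor of a nonzero section of $\cO_{\bar V}(b\delta)$. So $q_i=s_i/s_0$ with $s_i\in H^0(\bar V,\cO(b\delta))$. The tuples $(s_i)$ with $s_0\ne0$ that define a map to $Q$ form a scheme $W$ of finite type. On $\cU=\{s_0\ne0\}\subset W\times V$ we obtain a morphism to $Q$, and hence a $\bar G$-torsor.

After stratifying $W$, we may assume that $W$ is smooth and connected, and that $\cU\to W$ is a topological fiber bundle \cite[Cor.~5.1]{Ver76} with a section. Then $\pi_1(\cU)=\pi_1(\cU_w)\rtimes\pi_1(W)$. A lift of $\cU_w\to Q$ to $\cG$ is given by a lift of the monodromy $\pi_1(\cU_w)\to\bar G$ to $G$. The set $\Hom(\pi_1(\cU_w),G)$ is finite. After a finite \'etale base change, $\pi_1(W)$ acts trivially on it and maps trivially to $\bar G$.

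Each lift then extends to $\pi_1(\cU)$. By the Riemann existence theorem it defines a morphism $\cU\to\cG$. These finitely many morphisms restrict to all the lifts on all the fibers.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that a set of morphisms $V\to\cM$ is generically bounded. Then there are a smooth scheme $W$ of finite type and a morphism $W\times V\to\cM$ whose slices include all of them.
\end{lemma}

\begin{proof}
The diagonal of $\cM$ is finite and $V$ is normal, so a morphism $V\to\cM$ is determined by its generic restriction. Let $\mu:\cU\to\cM$ be as in the definition. By Noetherian induction, we may assume that $W$ is smooth and irreducible, and that the points $w$ for which $\mu_w$ extends to $V$ are dense. We must extend $\mu$ after shrinking $W$.

The graph $\cU\to W\times V\times\cM$ is representable, separated and quasi-finite. By Zariski's main theorem, $\cU$ is a dense open substack of a normal stack $\mathcal N$ that is finite over $W\times V\times\cM$. Shrink $W$ so that each $\mathcal N_w$ is normal and contains $\cU_w$ as a dense open substack. Then $\mathcal N_w$ is the normalization of $V\times\cM$ in $\cU_w$.

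If $\mu_w$ extends, its graph $V\to V\times\cM$ is finite, so $\mathcal N_w=V$. Thus $\mathcal N\to W\times V$ is an isomorphism over a dense set of points of $W$. This condition is constructible, so it holds over a dense open subset. There the projection $\mathcal N\to\cM$ extends $\mu$.
\end{proof}

We also need an elementary estimate. Let $\psi:H\to\bP^a$ be a morphism from a variety. Let $\varphi\in\C(H)$ be algebraic over the function field of $\psi(H)$. After shrinking $H$, we have $\sum_{i\le l}A_i(\psi)\varphi^i=0$, where the $A_i$ are forms of one degree $\gamma'$ and $A_l(\psi)$ is nowhere zero. On a curve $x:C\dashrightarrow H$, the poles of $\varphi x$ are bounded by the zeros of $A_l(\psi x)$. Hence
\begin{equation}\label{eq:alg}
\deg(\varphi x)\le\gamma'\deg(\psi x)^*\cO(1).
\end{equation}

\begin{proposition}\label{prop:generic}
Let $(X,\Delta,L)\to H$ be a well polarized family of $n$-dimensional klt pairs over a smooth variety, with $K_{X/H}+\Delta$ relatively semi-ample. After shrinking $H$, there is a line bundle $\tilde L$, fiberwise algebraically equivalent to $eL$ for some $e\ge n+2$, whose moduli map $\mu:H\to\cM$ has the following property. As $x$ runs over the rational maps $V\dashrightarrow H$ for which $(X_x,\Delta_x)$ has an equisingular model over $V$, the maps $\mu x$ form a generically bounded set.
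\end{proposition}

\begin{proof}
Take $\psi$ from Theorem~\ref{thm:height}. Let $\tilde L$ be a sufficiently large multiple of the line bundle in Proposition~\ref{prop:pol}. By \eqref{eq:well} it defines a morphism $\mu$ to a stack $\cM$ as in Lemma~\ref{lem:stack}. Shrink $H$ so that $\mu$ lands in a stratum $\cG=[T/G]$. By Proposition~\ref{prop:pol}, the coordinates of $H\to Q$ lie in $\kappa$. We may therefore assume that they satisfy \eqref{eq:alg}. We verify the two conditions of Lemma~\ref{lem:lift} for $z=\mu x$.

(a) Let $C\subset\bar V$ be a general complete intersection curve. Its genus and the number of points of $C\setminus V$ do not depend on $x$. So Theorem~\ref{thm:arak}(1) bounds the height of the pair over $\C(C)$, independently of $x$. By Theorem~\ref{thm:height}(1) and \eqref{eq:alg}, the degree of $q_i|_C$ is bounded. This is the degree of the polar divisor of $q_i$.

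(b) Generically, $z$ is a $G$-torsor with an equivariant map to $T$. Since $T\to Q$ is finite, it suffices to extend the torsor. By purity of the branch locus, it is enough to show that its restriction to a general curve $C$ as above is unramified at each point $c\in C\cap V$ where $q$ is regular.

Let $C'\to C$ be the Galois cover given by a component of the torsor. Let $c'$ lie over $c$, with inertia group $I\subset G$. The map $C'\dashrightarrow T$ is regular at $c'$. Pulling back the universal family, we obtain an $I$-equivariant family $X^\sharp$ of klt pairs near $c'$, which extends $(X_x,\Delta_x)$ over $\C(C')$. The group $I$ lies in the stabilizer of the corresponding point of $\cM$. It therefore acts faithfully on the closed fiber $X^\sharp_{c'}$.

Choose any nonzero section $\sigma$ of $m(K_{X_x}+\Delta_x)$ over $\C(C')$. By Lemma~\ref{lem:weight}, the fiber $X^\sharp_{c'}$ is the only divisor at which $w_{c'}(\sigma)$ is attained. By Theorem~\ref{thm:arak}(2), it defines the same valuation as a component of the fiber $\cX_{c'}$ of the equisingular model. But $I$ acts trivially on $\cX_{c'}=\cX_c$. Hence $I=1$.
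\end{proof}

\subsection{Proofs of the theorems}
We use \cite[Thm.~1.2]{HMX18}: if one closed fiber of a projective log smooth family over a smooth base has a good minimal model, then the family has a good minimal model over the base.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By effective base point freeness \cite{Kol93}, vanishing and regularity, there is $k=k(n)$ such that $k(L+N(K_{X/V}+\Delta))$ well polarizes every fiber. Its degree is at most $(kN)^nv$. Replace $L$ by this line bundle; this does not affect the conclusion. Let $H=\coprod H_r$ be the parameter scheme in the proof of Lemma~\ref{lem:stack}. A generic basis of $f_*L$ attaches to each family a rational map $x:V\dashrightarrow H$.

By Noetherian induction, it suffices to find in every irreducible subvariety of $H$ a dense open set $H'$ such that the families with $x:V\dashrightarrow H'$ are bounded. Choose $H'$ smooth, with a simultaneous log resolution of the universal family. If no $x$ lands in $H'$, there is nothing to prove. Otherwise some closed fiber is a good minimal pair. The generic fiber then has nef log canonical divisor, and by \cite{HMX18} it has a good minimal model. So it is itself a good minimal pair. After shrinking $H'$, Proposition~\ref{prop:generic} applies, with models of type (T).

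It remains to extend each $\mu x$ to $V$. The fibers of $f$ are normal, and $h^1(\cO)$ is constant on them \cite{KK10}. So $\Pic^0_{X/V}$ is an abelian scheme \cite[Prop.~5.20]{Kle05}. The class $x^*\tilde L-eL$ is a rational section of it. By Weil's extension theorem, this section is regular on the smooth variety $V$. It is represented by a line bundle, because $\mathrm{Br}(V)$ injects into $\mathrm{Br}(\C(V))$.

Thus $x^*\tilde L$ extends to a line bundle on $X$ that is numerically equivalent to $eL$ on every fiber. By \eqref{eq:well} and Lemma~\ref{lem:stack}, it defines an extension $V\to\cM$ of $\mu x$. Now apply Lemma~\ref{lem:extend} and pull back the universal family. The universal $\cO(r+1)$ descends to $[H_r/\mathrm{PGL}_{r+1}]$, and a rational multiple of it gives $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bir}]
Varieties of dimension $n$ and degree at most $d$ in $\bP^{n+d}$ are parametrized by a finite type subscheme $H$ of the Hilbert scheme. Each family gives a rational map $x:V\dashrightarrow H$. As before, it suffices to treat a dense open set $H'$ of each irreducible subvariety.

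Choose $H'$ smooth, with a simultaneous resolution. If some $x$ lands in $H'$, then by \cite{HMX18} the resolved family has a good minimal model $X'\to H'$. After shrinking, this is a family of varieties with canonical singularities, fiberwise birational to the universal family. Choose a line bundle that well polarizes it. Each given $X\to V$ is then a model of type (W) for $X'_x$. Proposition~\ref{prop:generic} provides a morphism $\cU\to\cM$. The pullback of the universal family to $\cU\subset W\times V$ is the required $\mathcal Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ksba}]
Let $\cM$ be the stack of Fact~\ref{fact:ksba}. Restrict a family to a general complete intersection curve $C$, and extend it to a stable family over a finite cover. Fact~\ref{fact:ksba} and Lemma~\ref{lem:weight} show that $\deg_C\lambda$ is at most the height. The height is bounded by Theorem~\ref{thm:arak}(1).

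Divide $\cM$ into finitely many strata whose coordinates satisfy \eqref{eq:alg}, with $\psi$ the embedding of the coarse space by a multiple of $\lambda$. The generic point of $V$ maps to one of these strata, and condition (a) of Lemma~\ref{lem:lift} holds. The coarse space is separated, so wherever $q$ is regular the morphism $V\to\cM$ lands in that stratum. This is condition (b). Lemmas~\ref{lem:lift} and~\ref{lem:extend} finish the proof.
\end{proof}

\begin{thebibliography}{BMM94}
\bibitem[Amb04]{Amb04} F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. 67 (2004).
\bibitem[Amb05]{Amb05} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005).
\bibitem[Ara71]{Ara71} S.~Arakelov, \emph{Families of algebraic curves with fixed degeneracies}, Math. USSR Izv. 5 (1971).
\bibitem[AT24]{AT24} K.~Ascher, B.~Taji, \emph{Boundedness results for families of non-canonically polarized projective varieties}, arXiv:2408.15153.
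\bibitem[BV00]{BV00} E.~Bedulev, E.~Viehweg, \emph{On the Shafarevich conjecture for surfaces of general type over function fields}, Invent. Math. 139 (2000).
\bibitem[BMM94]{BMM94} J.~Brian\c{c}on, P.~Maisonobe, M.~Merle, \emph{Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom}, Invent. Math. 117 (1994).
\bibitem[HMX18]{HMX18} C.~Hacon, J.~McKernan, C.~Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. 20 (2018).
\bibitem[Jia26]{Jia26} X.~Jiang, \emph{Quasi-projective moduli for polarized klt good minimal models}, arXiv:2605.09898.
\bibitem[Kaw85]{Kaw85} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985).
\bibitem[Kle05]{Kle05} S.~Kleiman, \emph{The Picard scheme}, in Fundamental Algebraic Geometry, AMS, 2005; arXiv:math/0504020.
\bibitem[Kol93]{Kol93} J.~Koll\'ar, \emph{Effective base point freeness}, Math. Ann. 296 (1993).
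\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.
\bibitem[KK10]{KK10} J.~Koll\'ar, S.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010).
\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[KL10]{KL10} S.~Kov\'acs, M.~Lieblich, \emph{Boundedness of families of canonically polarized manifolds: a higher dimensional analogue of Shafarevich's conjecture}, Ann. of Math. 172 (2010); erratum, 173 (2011).
\bibitem[KP17]{KP17} S.~Kov\'acs, Z.~Patakfalvi, \emph{Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. 30 (2017).
\bibitem[LMB00]{LMB00} G.~Laumon, L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.
\bibitem[MN15]{MN15} M.~Musta\c{t}\u{a}, J.~Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015).
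\bibitem[MP19]{MP19} M.~Musta\c{t}\u{a}, M.~Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. 262 (2019).
\bibitem[Park22]{Park22} S.~G.~Park, \emph{Viehweg hyperbolicity for Whitney equisingular families with Gorenstein rational singularities}, arXiv:2210.03160.
\bibitem[Par68]{Par68} A.~Parshin, \emph{Algebraic curves over function fields I}, Math. USSR Izv. 2 (1968).
\bibitem[PX17]{PX17} Z.~Patakfalvi, C.~Xu, \emph{Ampleness of the CM line bundle on the moduli space of canonically polarized varieties}, Algebr. Geom. 4 (2017).
\bibitem[PS17]{PS17} M.~Popa, C.~Schnell, \emph{Viehweg's hyperbolicity conjecture for families with maximal variation}, Invent. Math. 208 (2017).
\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).
\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[She26a]{She26a} J.~Shentu, \emph{Geometric Shafarevich boundedness conjecture for families of polarized varieties}, arXiv:2605.09847.
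\bibitem[She26b]{She26b} J.~Shentu, \emph{Arakelov inequality for families of pairs}, arXiv:2605.24323.
\bibitem[Sim90]{Sim90} C.~Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990).
\bibitem[SZ85]{SZ85} J.~Steenbrink, S.~Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. 80 (1985).
\bibitem[Taj20]{Taj20} B.~Taji, \emph{Birational geometry of smooth families of varieties admitting good minimal models}, arXiv:2005.01025.
\bibitem[Tei82]{Tei82} B.~Teissier, \emph{Vari\'et\'es polaires II}, Lecture Notes in Math. 961, Springer, 1982.
\bibitem[Ver76]{Ver76} J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976).
\bibitem[VZ01]{VZ01} E.~Viehweg, K.~Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. 10 (2001).
\bibitem[VZ06]{VZ06} E.~Viehweg, K.~Zuo, \emph{Numerical bounds for semi-stable families of curves or of certain higher-dimensional manifolds}, J. Algebraic Geom. 15 (2006).
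\bibitem[Zhu26]{Zhu26} H.~Zhu, \emph{Boundedness of polarized log Calabi--Yau fibrations}, arXiv:2610.13178.
\end{thebibliography}
\end{document}
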